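# Structure of sheared fluids from contact to large separations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The pair distribution function (pdf) of a fluid in uniform shear flow is studied at short and long distances. Lutsko's nonequilibrium generalized mean spherical approximation, previously solved after truncation to three spherical harmonics, is solved with all harmonics retained. The solution reproduces an arbitrary angular dependence at contact, vanishes inside the core, and has a positive structure factor and no inverse-cube tail. The algebraic decay of the pdf is then obtained from the linearized isothermal Navier-Stokes-Langevin equations, without decoupling the sound and shear modes. The angle-averaged structure factor vanishes as $k^{1/3}$ instead of $k^{2/3}$, so the coarse-grained pdf decays as $r^{-10/3}$ instead of the accepted $r^{-11/3}$. The two results are joined into a single model.

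## I. Introduction

The pdf of an equilibrium hard-sphere fluid is isotropic, decays exponentially, and is well described by closures of the Ornstein-Zernike (OZ) equation [1]. Shear flow changes it at both ends of its range. Collisions make the value at contact depend strongly on direction, and hydrodynamic fluctuations produce algebraic tails.

Lutsko [2,3] calculated the contact value in the Enskog approximation and extended it to finite separations with a nonequilibrium form of Waisman's generalized mean spherical approximation (GMSA) [4]. That work left two problems. First, the OZ hierarchy was solved only for the harmonics $(l,m)=(0,0)$ and $(2,\pm2)$, so only the corresponding moments of the contact data could be imposed. Second, the true form of the algebraic decay was left open, because the available mode-coupling result rests on a perturbative solution. The present paper solves the first problem, and solves the second for the linearized isothermal fluid.

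Section II gives the untruncated solution of the GMSA. Later treatments have used an isotropic short-range structure [5] or averages over angular sectors [6]. Here the full angular dependence is kept by assigning an effective density to each direction of the wave vector. Effective densities go back to Wertheim's solution for dipolar spheres [7], and two of them occur in Ref. [3]. The isotropic building block is the rational-function form of the GMSA due to Yuste and Santos [8].

Section III concerns large separations. Lutsko and Dufty [9,10] found a decay as $r^{-11/3}$, assuming that the shear rate $a$ is small compared with the sound frequency $ck$. Otsuki and Hayakawa [5] obtained the same exponent for an isothermal fluid. Nakano and Minami [11] recently confirmed the underlying decoupling of modes for velocity correlations in two-dimensional simulations with $ck\gg a$. At fixed shear rate, however, this inequality must fail as $k\to0$. Vortices and sound are then coupled, as is known from the deterministic theory of compressible shear flows [12,13]. It is shown here that this coupling controls the tail of the pdf and changes its exponent.

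The paper closes with a discussion of the scope of these results. The longer derivations are in two appendices.

## II. The nonequilibrium GMSA

### A. The OZ equation in a fixed direction

Consider spheres of unit diameter with density $n$ and packing fraction $\eta=\pi n/6<1$, and write $h=g-1$. Brackets denote an average over unit vectors $\mathbf e$. The input is the contact function $G(\mathbf e)=g(1^+\mathbf e)$. In thermal units, the Enskog result [3] is

$$
G(\mathbf e)=\chi_0\left[1-\operatorname{erf}\left(\frac{a\,e_xe_y}{2\sqrt{1+\mathbf e\cdot\mathsf A\cdot\mathbf e}}\right)\right], \tag{1}
$$

where $\chi_0$ is the equilibrium contact value and $\mathsf A$ is the anisotropy of the velocity covariance. It will be assumed only that $G$ is continuous, even and nonnegative.

The OZ equation reads $S(\mathbf k)=1+n\tilde h(\mathbf k)=[1-n\tilde c(\mathbf k)]^{-1}$. Let $h_{\mathbf e}(r)$ be the *isotropic* function whose Fourier transform is $\tilde h(k\mathbf e)$, and define $c_{\mathbf e}(r)$ likewise. Their spherical-harmonic coefficients in $\mathbf e$ are the auxiliary functions of Ref. [3]. The Yukawa closure of that paper, applied to every harmonic with a common inverse range $z$, is therefore

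$$
c_{\mathbf e}(r)=\mathcal K(\mathbf e)\,e^{-zr}/r,\qquad r>1. \tag{2}
$$

Both this closure and the OZ equation act on one direction at a time.

It remains to express the core and contact conditions in terms of $h_{\mathbf e}$. With $\psi_{\mathbf e}(p)=p\,h_{\mathbf e}(|p|)$, one has $k^2\tilde h(k\mathbf e)=2\pi\int\psi_{\mathbf e}'(p)e^{-ikp}dp$. Fourier inversion in polar coordinates then gives the Radon inversion formula

$$
h(\mathbf r)=\langle\psi'_{\mathbf e}(\mathbf e\cdot\mathbf r)\rangle . \tag{3}
$$

Suppose that $h_{\mathbf e}$ equals a constant $-b(\mathbf e)$ for $p<1$, jumps by $G(\mathbf e)$ at $p=1$, and has a bounded derivative beyond. Then $h=-\langle b\rangle$ for $r<1$. For $r>1$,

$$
h(\mathbf r)=-\langle b\rangle+\frac{\overline G(\mathbf r)}{r}+\frac1{2\pi}\int_{\mathbf e\cdot\mathbf r>1}d\mathbf e\,\big[\psi'_{\mathbf e}(\mathbf e\cdot\mathbf r)+b(\mathbf e)\big], \tag{4}
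$$

where $\overline G(\mathbf r)$ is the mean of $G$ on the circle $\mathbf e\cdot\mathbf r=1$. As $r\to1^+$, the circle shrinks to the point $\hat{\mathbf r}$ and the integral vanishes. The single condition $\langle b\rangle=1$ thus gives both $g=0$ throughout the core and $g(1^+\mathbf e)=G(\mathbf e)$ in every direction.

### B. Solution for arbitrary contact values

Take $h_{\mathbf e}=(\phi/\eta)h_{\rm iso}$, where $h_{\rm iso}$ is an isotropic GMSA solution with packing fraction $\phi=\phi(\mathbf e)$ and contact value $X/\phi$, and $X=\eta G(\mathbf e)$. Then $b=\phi/\eta$ and the jump is $G$, as required. The freedom in $\phi(\mathbf e)$ is used to make $S(k\to0)$ equal to a constant $S_0$.

Define

$$
\Delta=X-\frac{\phi(1+\phi/2)}{(1-\phi)^2},\qquad
F(\phi,X)=\frac1{1-\phi}\left[\frac{1+2\phi}{1-\phi}\sqrt{1-\frac{24\Delta}{z^2}}-\frac{12\Delta}{z}\right].
$$

The function $\phi(\mathbf e)$ and the constant $S_0$ are fixed by

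$$
F\big(\phi(\mathbf e),\eta G(\mathbf e)\big)=S_0^{-1/2},\qquad \langle\phi\rangle=\eta . \tag{5}
$$

With $\alpha=\sqrt{S_0}/z$, let

$$
L(s)=1+\frac{1+\phi/2+\alpha(1+6X)}{1+2\phi}\,s+\frac{\alpha X}{\phi}\,s^2 ,
$$

and let $Q(s)$ be the fourth-degree Taylor polynomial of $(s^3-12\phi)L(s)e^{-s}$. The solution is

$$
S(k\mathbf e)=\frac{S_0+\alpha^2k^2}{|E(ik)|^2},\qquad E(s)=\frac{Q(s)+12\phi L(s)e^{-s}}{s^3}. \tag{6}
$$

**Result 1.** *Let $z\ge\max\{6,\,4(\max G-1)\}$. Then Eqs. (5) have exactly one solution with $0<S_0<1$. The structure factor (6) is finite and positive, and solves the OZ equation with the closure (2) for all harmonics. The corresponding pdf vanishes for $r<1$ and equals $G(\mathbf e)$ at contact. Its harmonics with $l=0,2$ approach their limits exponentially, and all others are $O(r^{-5})$.*

Consider first the solvability of Eqs. (5). At fixed $X\ge0$, $\Delta$ decreases with $\phi$, so $F$ is real on an interval $[\phi_0,1)$. The square bracket increases on this interval, so $F$ is strictly increasing wherever it is positive, and $F\to\infty$ as $\phi\to1$. At the left end $F\le1$, because either $\phi_0=0$ or the square root vanishes.

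For each $S_0\in(0,1]$ there is therefore a unique root $\phi(\mathbf e;S_0)$. It is continuous, strictly decreasing in $S_0$, positive for $S_0<1$, and tends to 1 as $S_0\to0$. Hence Eqs. (5) have a solution with $S_0<1$, necessarily unique, if and only if

$$
\langle\phi(\mathbf e;1)\rangle<\eta . \tag{7}
$$

The stated bound on $z$ implies this. At $\phi=\eta$ it gives $\Delta\le\eta(G-1)\le\eta z/4$, and so

$$
F\ge\frac{(1+2\eta)(1-\eta)^{-1/2}-3\eta}{1-\eta}>1 .
$$

Result 1 holds equally for any smaller $z$ that satisfies (7).

Appendix A shows that Eq. (6) defines a function $h_{\rm iso}$ with the required core, jump and closure, and that it decays exponentially, uniformly in $\mathbf e$. The core and contact statements then follow from Eq. (4).

For the decay, project Eq. (3) on the spherical harmonics:

$$
h_{lm}(r)=\frac1{2r}\int_{-r}^rP_l(p/r)\,\psi'_{lm}(p)\,dp .
$$

The limits can be extended to infinity with exponentially small error. Now $\int\psi'_{\mathbf e}dp=0$, while $\int p^2\psi'_{\mathbf e}dp=(1-S_0)/\pi n$ does not depend on $\mathbf e$. The constant term of $P_l$ therefore never contributes, and the quadratic term does not contribute for $l>0$. Odd $l$ are absent by symmetry, and the result follows.

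The condition imposed in Ref. [3] to cancel the $r^{-3}$ term of $h_{22}$ is thus met for all harmonics at once. For constant $G$, one has $\phi=\eta$ and recovers the equilibrium GMSA.

## III. The pair distribution function at large separations

### A. Langevin model

The linearized equations for an isothermal fluid with mean velocity $ay\hat{\mathbf x}$ are [5,11]

$$
\begin{aligned}
(\partial_t+ay\partial_x)\,\delta n&=-n\nabla\cdot\mathbf u,\\
(\partial_t+ay\partial_x)\,\mathbf u+au_y\hat{\mathbf x}&=-\frac{c^2}{n}\nabla\delta n+\nu\nabla^2\mathbf u+(\lambda-\nu)\nabla\nabla\cdot\mathbf u+\mathbf f .
\end{aligned} \tag{8}
$$

Here $c$ is the isothermal sound speed, and $\nu>0$ and $\lambda>0$ are constant transverse and longitudinal kinematic viscosities. The white noise $\mathbf f$ has strength $2(k_BT/mn)\mathsf D(\mathbf k)$, where $\mathsf D=\nu k^2\mathsf 1+(\lambda-\nu)\mathbf{kk}$.

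Write the stationary structure factor as $S_T\Sigma(\mathbf k)$, with $S_T=k_BT/mc^2$, so that $\Sigma=1$ in equilibrium. Time is measured in units of $1/a$ and length in units of $c/a$. The notation $A\lesssim B$ means $A\le CB$ with $C$ depending only on $\nu$ and $\lambda$.

A mode now at $\mathbf k$ had wave vector $\mathbf K(s)=(k_x,k_y+sk_x,k_z)$ a time $s$ earlier. Introduce the adjoint problem

$$
\frac{d\theta}{ds}=\mathbf K\cdot\mathbf w,\qquad
\frac{d\mathbf w}{ds}=-\mathbf K\theta-w_x\hat{\mathbf y}-\mathsf D(\mathbf K)\mathbf w, \tag{9}
$$

with $\theta(0)=1$ and $\mathbf w(0)=0$. Put $\varrho=-i\,\delta\tilde n/n$ and evaluate the fields at $(\mathbf K(s),-s)$. Equations (8) and (9) give

$$
\frac{d}{ds}(\theta\varrho+\mathbf w\cdot\tilde{\mathbf u})=-\mathbf w\cdot\tilde{\mathbf f}.
$$

The density produced by all past noise is therefore $\int_0^\infty\mathbf w\cdot\tilde{\mathbf f}\,ds$, and its variance gives, exactly,

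$$
\Sigma(\mathbf k)=2\int_0^\infty\mathbf w\cdot\mathsf D(\mathbf K)\,\mathbf w\;ds . \tag{10}
$$

### B. The structure factor at small wave vectors

Decoupling the modes in Eq. (9) leads to $\Sigma\propto\lambda^{1/3}k|k_x|^{-1/3}$ at small $k$ [5,10,11], whose angular average is proportional to $k^{2/3}$. The exact behavior is different.

To state it, let $Y$ solve Weber's equation

$$
Y''+(\tau^2+\mu^2)Y=0,\qquad Y(\tau_0)=\mu^2,\quad Y'(\tau_0)=\tau_0,
$$

and define

$$
B(\tau_0,\mu)=\frac{1-\int_{\tau_0}^\infty\tau Y\,d\tau}{1+\mu^4},\qquad c_0=\left(\tfrac32\right)^{2/3}\Gamma\!\left(\tfrac53\right). \tag{11}
$$

The oscillatory integral converges, and $B\to1$ as $(\tau_0,\mu)\to0$. These facts and the following result are proved in Appendix B.

**Result 2.** *For all $\mathbf k$ with $k_x\neq0$,*

$$
\Sigma(\mathbf k)\lesssim\big(1+|k_x|^{-1/3}\big)\frac{k^2}{|k_x|+k_x^2+k_z^2}. \tag{12}
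$$

*As $k\to0$ in a fixed direction with $k_x\ne0$,*

$$
\Sigma(\mathbf k)\simeq c_0\nu^{-2/3}\,\frac{(1+\nu\lambda)k_x^2+k_z^2}{|k_x|^{4/3}} . \tag{13}
$$

*As $k_x\to0^+$ with $k_y/\sqrt{k_x}\to\tau_0$ and $|k_z|/\sqrt{k_x}\to\mu>0$,*

$$
k_x^{1/3}\,\Sigma(\mathbf k)\to c_0\nu^{-2/3}\mu^2B^2(\tau_0,\mu). \tag{14}
$$

Equation (13) has the same degree, $2/3$, as the decoupled result, but a different amplitude and angular form. In particular, it is not integrable over directions. The angular average is dominated by the thin layer $k_x\sim k^2$, where by Eq. (14) the structure factor *diverges* as $k\to0$.

### C. The algebraic decay

Let $\Omega(\mathbf e)$ be continuous and even. Write $e_x=k\vartheta$, and let $\beta$ be the azimuth in the $yz$ plane. Since $\Sigma$ is even and $k_x=k^2\vartheta$,

$$
k^{-1/3}\langle\Omega\Sigma\rangle=\frac1{2\pi}\int_0^{1/k}d\vartheta\int_0^{2\pi}d\beta\;\Omega\,\vartheta^{-1/3}k_x^{1/3}\Sigma . \tag{15}
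$$

Because $k_x^2+k_z^2\ge k^2\sin^2\beta$, the bound (12) gives $k_x^{1/3}\Sigma\lesssim(\vartheta+\sin^2\beta)^{-1}$ for $k\le1$. This is an integrable majorant, since

$$
\frac1{2\pi}\int_0^\infty d\vartheta\int_0^{2\pi}\frac{\vartheta^{-1/3}\,d\beta}{\vartheta+\sin^2\beta}=\int_0^\infty\frac{d\vartheta}{\vartheta^{5/6}\sqrt{1+\vartheta}}<\infty .
$$

The same estimate for $k>1$ shows that $\langle\Sigma\rangle\lesssim k^{1/3}+k^{1/2}$ for all $k$.

Dominated convergence and Eq. (14) now give

$$
\lim_{k\to0}k^{-1/3}\langle\Omega\Sigma\rangle=\frac{c_0\nu^{-2/3}}{2\pi}\int_0^{2\pi}\Omega(0,\cos\beta,\sin\beta)\,\Phi(\beta)\,d\beta, \tag{16}
$$

where

$$
\Phi(\beta)=\sin^2\beta\int_0^\infty\vartheta^{-4/3}B^2\!\left(\frac{\cos\beta}{\sqrt\vartheta},\frac{|\sin\beta|}{\sqrt\vartheta}\right)d\vartheta .
$$

Since $B\to1$ at the origin, $\Phi>0$ whenever $\sin\beta\neq0$. The pure number $I=(2\pi)^{-1}\int\Phi\,d\beta$ is thus finite and strictly positive. In physical units,

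$$
\langle\Sigma\rangle\simeq c_0I\,(\ell k)^{1/3},\qquad \ell=\frac{c^5}{a^3\nu^2}. \tag{17}
$$

To pass to real space, take a smooth test function $f$ of compact support not containing the origin. For a dilation factor $\Lambda$,

$$
\Lambda^{10/3}\int h(\Lambda\mathbf r)f(\mathbf r)\,d\mathbf r=\frac{S_T}{n}\int\frac{d\mathbf k}{(2\pi)^3}\,\Lambda^{1/3}\Sigma(\mathbf k/\Lambda)\,\tilde f(-\mathbf k). \tag{18}
$$

The bound on $\langle\Sigma\rangle$ allows the limit $\Lambda\to\infty$ to be taken under the radial integral, using Eq. (16). The limit involves $\tilde f$ only on the plane $k_x=0$. The inverse transform of $k^{1/3}$ is $-\Gamma(7/3)\,r^{-10/3}/4\pi^2$, which gives the following result.

**Result 3.** *As $\Lambda\to\infty$, $\Lambda^{10/3}h(\Lambda\mathbf r)$ converges as a distribution away from the origin. The limit is nonzero and independent of the coordinate $x$ along the flow. In this coarse-grained sense, the spherical average of the pdf obeys*

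$$
\bar g(r)-1\simeq-\frac{c_0\,\Gamma(7/3)\,I}{4\pi^2}\;\frac{k_BT}{mn}\;\frac{1}{a\,c^{1/3}\nu^{2/3}}\;r^{-10/3}. \tag{19}
$$

*In particular, $\bar g(r)-1$ is not $O(r^{-11/3})$.*

The anisotropic components are also affected. The choice $\Omega=e_x^2-e_y^2$ makes Eq. (16) strictly negative, so $\operatorname{Re}g_{22}$ decays with the same exponent. In the decoupled theory, all anisotropic components decay faster than the spherical average [10]. The choice $\Omega=e_xe_y$ gives zero, so $\operatorname{Im}g_{22}$ has no term of order $r^{-10/3}$.

### D. Matching to the GMSA

Return to units of the diameter. Let $\chi(k)$ be a smooth cutoff equal to 1 near $k=0$ and to 0 for $k>k_c$. Let $\omega(r)$ be smooth, equal to 1 for $r\le1$ and to 0 for $r\ge2$. Define a smooth function $h_L$ by $n\tilde h_L=\chi\,(S_T\Sigma-S_1)$, with $S_1$ a constant, and set

$$
h=h_{\rm GMSA}+(1-\omega)h_L . \tag{20}
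$$

The core and the contact values are unchanged. Choose $S_1$ so that

$$
S_1+n\int\omega h_L\,d\mathbf r=S_0 .
$$

This linear equation is solvable for small $k_c$, since the coefficient of $S_1$ is $1+O(k_c^3)$. The transform of $\omega h_L$ is smooth and even, so $S(\mathbf k)=S_T\Sigma(\mathbf k)+O(k^2)$. Equation (20) therefore has an exact core, the full contact function (1), and the tail (19).

## IV. Discussion

The nonequilibrium GMSA has been solved without truncation, at the cost of finding monotone roots of Eqs. (5). It remains a closure, and Eq. (20) is an interpolation between two limits. Positivity of $g$ at all separations has not been proved, and no comparison with simulation is made here.

Results 2 and 3 involve no approximation beyond Eqs. (8). Their origin can be described simply. Shear strongly enhances the transverse velocity fluctuations, and these carry a pressure $\delta p\approx2imn\,a\,k_x\tilde u_y/k^2$. The associated density is formally of higher order in $a/ck$ and is dropped when the modes are decoupled.

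An order-of-magnitude estimate, which is not part of the proof, puts this contribution at $\nu^{-2/3}k^{-10/3}$ in reduced units for $1\ll k\ll\nu^{-1/2}$. It overtakes the decoupled term $\nu^{1/3}k^{2/3}$ near the physical wave number $(a^3/c^2\nu)^{1/4}$. The $r^{-11/3}$ law should therefore be regarded as intermediate, with Eq. (19) taking over for $r\gg c/a$. There is no conflict with Ref. [11], whose linear simulations reach down only to about $35\,a/c$.

The isothermal assumption matters. With a global thermostat, as in the simulations of Ref. [3], uniform shear flow is unstable at wavelengths of order $c/a$ [10,14]. Equation (19) concerns fluids whose temperature is controlled locally with conservation of momentum, as in dissipative particle dynamics. The effects of nonlinear terms and of a density-dependent viscosity have not been treated, and the exact exponent of $\operatorname{Im}g_{22}$ is not determined.

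## Appendix A: Solving the OZ model in one direction

Fix $\mathbf e$ and put $v=(1-\phi)(1-\phi+12\alpha\Delta)/(1+2\phi)$. The three highest coefficients of $Q$ are

$$
Q_4=\alpha,\qquad Q_3=v+\frac{6\alpha\phi}{1-\phi},\qquad Q_2=\frac{6\phi v}{1-\phi}+\frac{18\alpha\phi^2}{(1-\phi)^2}-12\alpha\Delta .
$$

It follows that $Q_3^2-2\alpha Q_2=v^2+24\alpha^2\Delta$. The first of Eqs. (5) states precisely that $v>0$ and that this quantity equals $S_0$.

Following Ref. [8], take the Laplace transform of $r\,g_{\rm iso}(r)$ to be

$$
P(s)=\frac{L(s)e^{-s}}{s^2E(s)} .
$$

By the definition of $Q$, $E=Le^{-s}+O(s^2)$. Hence $E(0)=1$ and $P=s^{-2}+O(1)$. The structure factor is the value at $s=ik$ of

$$
1-12\phi\,\frac{P(s)-P(-s)}{s}=\frac{Q(s)Q(-s)-144\phi^2L(s)L(-s)}{-s^6E(s)E(-s)} . \tag{A1}
$$

The left side is regular at $s=0$. The numerator on the right, an even polynomial of degree eight, is therefore divisible by $s^6$. It must equal $-s^6(v^2+24\alpha^2\Delta-\alpha^2s^2)$, which gives Eq. (6).

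Next, $E$ has no zeros with $\operatorname{Re}s\ge0$. At fixed $\alpha$, move $\Delta$ to 0 and then $\phi$ to 0. Both $v$ and $v^2+24\alpha^2\Delta$ remain positive along this path. A zero at $s=ik\ne0$ would imply $|Q|=12\phi|L|$ there, so the numerator of Eq. (A1) would vanish, which is impossible. No zero can enter from infinity, because $E\sim\alpha s$ for $\operatorname{Re}s\ge-1$. At the end of the path $E=1+\alpha s$, which proves the claim. By compactness, the zero-free region extends a distance to the left that is uniform in $\mathbf e$.

In that region, for large $|s|$,

$$
e^sP(s)=\frac{sL}{Q}+O(s^{-3})=\frac{X}{\phi s}+\frac{\text{const}}{s^2}+O(s^{-3}).
$$

Laplace inversion shows that $g_{\rm iso}$ vanishes for $r<1$, jumps to $X/\phi$, and has a bounded derivative beyond. Moving the contour past the double pole at the origin shows that $h_{\rm iso}$ and its derivative decay exponentially.

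Finally, $1/S=E(s)E(-s)/[\alpha^2(z^2-s^2)]$, and $E(s)E(-s)$ is entire of exponential type at most 1. Removing the poles at $s=\pm z$ from $1-1/S$ leaves an entire function of that type which is $O(k^{-2})$ for real $k$. By the Paley-Wiener theorem, its transform is supported in the core. The poles give Eq. (2), with

$$
\mathcal K=-\frac{E(z)E(-z)}{4\pi n\alpha^2}.
$$

## Appendix B: Solving the Langevin model for shear flow

### 1. Reduction

By symmetry, take $k_x>0$. Define

$$
\delta=\sqrt{k_x},\quad \tau=\frac{K_y}{\delta},\quad \mu=\frac{\sqrt{k_x^2+k_z^2}}{\delta},\quad R=\sqrt{\tau^2+\mu^2},\quad \epsilon=\nu\delta,\quad \gamma=\frac\lambda\nu .
$$

Initially $\tau=\tau_0=k_y/\delta$ and $R=R_0=k/\delta$. Note that $\delta\le\mu\le R_0$.

The combination $k_zw_x-k_xw_z$ obeys a closed homogeneous equation and vanishes initially. One may therefore write $\mathbf w=(k_xU/\delta,\,W,\,k_zU/\delta)$. With primes denoting $d/d\tau$, Eq. (9) becomes

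$$
\begin{aligned}
\theta'&=\mu^2U+\tau W,\\
U'&=-\theta-\epsilon R^2U-(\gamma-1)\epsilon\theta',\\
W'&=-\tau\theta-U-\epsilon R^2W-(\gamma-1)\epsilon\tau\theta' .
\end{aligned} \tag{B1}
$$

Introduce a vortex amplitude $V=(W-\tau U)/R^2$ and sound amplitudes $\xi=\theta-V$ and $\zeta=\theta'/R$. The inverse relations are $U=\zeta/R-\tau V$ and $W=\mu^2V+\tau\zeta/R$. Then

$$
\begin{aligned}
\xi'&=(R+2R^{-3})\zeta+\epsilon R^2V,\\
\zeta'&=-R\xi-(\tau R^{-2}+\gamma\epsilon R^2)\zeta,\\
V'&=-2R^{-3}\zeta-\epsilon R^2V,
\end{aligned} \tag{B2}
$$

with initial data $(1,0,0)$. Since $\mathbf K\cdot\mathbf w=\delta R\zeta$ and $|\mathbf w|^2=\zeta^2+\mu^2R^2V^2$, Eq. (10) reads

$$
\Sigma=2\epsilon\int_{\tau_0}^\infty\big(\gamma R^2\zeta^2+\mu^2R^4V^2\big)\,d\tau . \tag{B3}
$$

In terms of the variables of (B1), the integrand is $\gamma\theta'^2+\mu^2(W-\tau U)^2$.

### 2. Estimates where $R\ge1$

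Consider an interval $J$, starting at $\tau_1$, on which $R\ge1$. Allow sources $f_1$ and $f_3$ in the first and third of Eqs. (B2). Put

$$
N=\sqrt{\xi^2+\zeta^2},\qquad M=(N+|V|)(\tau_1)+\int_J(|f_1|+|f_3|)\,d\tau .
$$

The equations give

$$
\begin{aligned}
NN'&=2R^{-3}\xi\zeta+\epsilon R^2V\xi+f_1\xi-(\tau R^{-2}+\gamma\epsilon R^2)\zeta^2,\\
|V|'&\le2R^{-3}N-\epsilon R^2|V|+|f_3| .
\end{aligned} \tag{B4}
$$

With $\tau_-=\max(-\tau,0)$, it follows that

$$
(N+|V|)'\le(3R^{-3}+\tau_-R^{-2})N+|f_1|+|f_3| .
$$

Here $\int_JR^{-3}d\tau\le3$ and $\tau R^{-2}=(\ln R)'$. Gronwall's inequality therefore gives

$$
(N+|V|)(\tau)\lesssim M\,\frac{R(\tau_1)}{\min_{[\tau_1,\tau]}R}. \tag{B5}
$$

Let $M_*=MR(\tau_1)/\min_JR$. Integrating the second line of (B4) gives $\epsilon\int_JR^2|V|\,d\tau\lesssim M_*$. Equation (B5) gives $\int_J\tau_-R^{-2}N^2d\tau\lesssim M_*^2$. Integrating the first line of (B4) then yields

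$$
\epsilon\int_JR^2\zeta^2d\tau\lesssim M_*^2 . \tag{B6}
$$

For the vortex term, write $\|V\|^2=\epsilon\int_JR^4V^2d\tau$ and $\mathcal E_{\tau'}(\tau)=\exp(-\epsilon\int_{\tau'}^\tau R^2)$ for $\tau>\tau'$. The function $2\epsilon R^2\mathcal E_{\tau'}^2$ is a probability density on $\tau>\tau'$. It gives weight at most $e^{-\epsilon t^3/6}$ to $\tau-\tau'>t$. Since $R(\tau)\le R(\tau')+\tau-\tau'$, one finds $\|\mathcal E_{\tau'}\|\lesssim R(\tau')+\epsilon^{-1/3}$.

Solving the third of Eqs. (B2) and applying Minkowski's inequality gives

$$
\|V\|\lesssim|V(\tau_1)|\big(R(\tau_1)+\epsilon^{-1/3}\big)+\int_J\big(NR^{-3}+|f_3|\big)\big(R+\epsilon^{-1/3}\big)d\tau . \tag{B7}
$$

For bounded $\tau'$ and $\mu$, the substitution $\tau=\epsilon^{-1/3}y$ also shows that on $J=[\tau',\infty)$, as $\epsilon\to0$,

$$
2\epsilon^{2/3}\|\mathcal E_{\tau'}\|^2\to2\int_0^\infty y^4e^{-2y^3/3}dy=c_0 . \tag{B8}
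$$

### 3. The case $R_0\ge1$

If $\mu\ge1$, the estimates apply to the whole trajectory, with $M_*\le R_0/\mu$ and $V(\tau_0)=0$. Since $\int R^{-2}d\tau\lesssim\mu^{-1}$ and $\int R^{-3}d\tau\lesssim\mu^{-2}$, they give $\mu\|V\|\lesssim(1+\epsilon^{-1/3})R_0/\mu$.

If $\mu<1$, the trajectory may cross the region $R<1$. Before it does, $M_*\le R_0$ and $V(\tau_0)=0$. Inside that region, Eqs. (B1) have bounded coefficients on an interval of length at most 2, because $\epsilon\le\nu$. The solution thus stays $O(R_0)$ and contributes $O(R_0^2)$ to $\Sigma$. At $R=1$ the two sets of variables are comparable, so the estimates apply again afterwards with $M_*\lesssim R_0$.

In both cases,

$$
\Sigma\lesssim(1+\delta^{-2/3})\frac{R_0^2}{1+\mu^2},
$$

which is Eq. (12).

### 4. The case $R_0\le1$

For $\mu=\epsilon=0$, Eqs. (B1) have the solution $(\theta,U,W)=(1,-\tau,0)$. On $[\tau_0,1]$, the actual coefficients and initial data differ from these by $O(R_0)$, and so does the solution. This interval contributes $O(R_0^2)$ to $\Sigma$. At $\tau=1$, one has $(\xi,\zeta,V)=(0,0,1)+O(R_0)$.

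For $\tau\ge1$, subtract the approximate solution

$$
V_0=\mathcal E_1,\qquad \zeta_0=-\epsilon RV_0,\qquad \xi_0=\big[2\epsilon\tau R^{-2}+(\gamma-1)\epsilon^2R^2\big]V_0 .
$$

The remainder obeys Eqs. (B2) with sources $f_3=2\epsilon R^{-2}V_0$ and $f_1=-\xi_0'-f_3$, and with no source in the second equation. Now

$$
|f_1|+|f_3|\lesssim(\epsilon R^{-2}+\epsilon^2R+\epsilon^3R^4)V_0,\qquad V_0\le e^{-\epsilon(\tau^3-1)/3}.
$$

It follows that $\int(|f_1|+|f_3|)\,d\tau\lesssim\epsilon\lesssim R_0$ and $\int|f_3|(R+\epsilon^{-1/3})\,d\tau\lesssim\epsilon^{2/3}$. The remainder therefore has $M_*\lesssim R_0$, and Eq. (B7) gives $\|V-V_0\|\lesssim R_0\epsilon^{-1/3}$.

The square root of (B3) is a norm of $(\zeta,V)$, so the triangle inequality and Eq. (B6) give

$$
\sqrt\Sigma=\sqrt{2(\mu^2+\gamma\epsilon^2)}\,\|V_0\|+O\big(R_0+\mu R_0\epsilon^{-1/3}\big). \tag{B9}
$$

This implies $\Sigma\lesssim\delta^{-2/3}R_0^2$ and completes the proof of Eq. (12).

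In a fixed direction, $\delta$, $\mu$ and $R_0$ are all proportional to $k^{1/2}$. The first term in (B9) is then of order $k^{1/3}$, while the error is $O(k^{1/2})$. Using Eq. (B8) gives Eq. (13).

### 5. The parabolic limit

First set $\epsilon=0$. By Eq. (B5), $\zeta$ is bounded for $\tau\ge1$, so $V(\infty)$ exists. The argument of the preceding subsection, with $V_0=1$, shows that $V(\infty)=1+O(R_0)$ for small $R_0$.

To evaluate this limit, put $Y=\mu^2\theta-W$ and $Z=\theta+\mu^2W$. Equations (B1) give

$$
Y'=(1+\mu^4)U+\tau Z,\qquad Z'=-\tau Y,\qquad Y''=-R^2Y,
$$

with $Y=\mu^2$, $Y'=\tau_0$ and $Z=1$ initially. In the other variables,

$$
Y=\mu^2\xi-\frac{\tau\zeta}{R},\qquad Y'=\tau\xi+\frac{(1+\mu^4+\mu^2\tau^2)\zeta}{R},\qquad Z=(1+\mu^4)V+\xi+\frac{\mu^2\tau\zeta}{R}.
$$

Solutions of Weber's equation satisfy $Y=O(\tau^{-1/2})$ and $Y'=O(\tau^{1/2})$. The first two relations then force $\xi,\zeta\to0$, and the third gives $V(\infty)=Z(\infty)/(1+\mu^4)=B$.

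Now let $\epsilon\to0$ while $(\tau_0,\mu)$ converges to a point with $\mu>0$, and fix a large $T$. On $[\tau_0,T]$ the solution converges to the inviscid one and contributes $O(\epsilon)$ to $\Sigma$. Beyond $T$, Eqs. (B5) and (B6) bound $N$ and the sound term of (B3) uniformly in $\epsilon$ and $T$. By the argument leading to Eq. (B7),

$$
\|V-V(T)\mathcal E_T\|=O\big(T^{-1}+\epsilon^{-1/3}T^{-2}\big).
$$

By Eq. (B8), every limit point of $\epsilon^{2/3}\Sigma$ is therefore $c_0\mu^2V(T)^2+O(T^{-2})$, with $V(T)$ the inviscid value. Letting $T\to\infty$ and using $\epsilon^{2/3}=\nu^{2/3}k_x^{1/3}$ proves Eq. (14).
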